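# Model Checking Switching Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the traces of switching systems, and the complexity of checking them against specifications other than reachability. We show that a finite word is the trace of a small succinct zero-player system if and only if a small Boolean circuit computes the letter counts of its prefixes. Both translations run in polynomial time. We then classify all regular specifications of finite and infinite traces. A decidable algebraic condition separates the specifications whose zero-player problem is in P from those whose problem is hard for NP, coNP or Mod$_p$P. A non-solvable group in the syntactic monoid makes the problem PSPACE-complete. Unless the polynomial hierarchy collapses, a one-sided form of the same condition characterises the specifications whose one-player problem is in NP. Both classifications hold for explicit and for succinct systems.

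## 1. Introduction

In a *switching system*, a token moves through a directed graph, and each switching vertex hands out its outgoing edges in a fixed cyclic order. Such systems are deterministic counterparts of Markov chains [HP10]. If some vertices are given to a player, they become counterparts of Markov decision processes.

Dohrau et al. [DGK+17] introduced the zero-player reachability problem, ARRIVAL. Fearnley, Gairing, Mnich and Savani [FGMS21] placed it within a broader question, the complexity of model checking switching systems. They treated reachability, and left richer specifications open. Fan and Kim [FK26] have since shown that ARRIVAL is in P.

Reachability depends only on how often each edge is used, and the known algorithms compute these numbers. A specification such as "requests and grants alternate" depends on the order of the events in an exponentially long run. We ask which orders a switching system can produce, and which questions about them can be answered efficiently.

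**Our contribution.** Our first result describes the finite traces of zero-player systems in the succinct model of [FGMS21], where switching orders are run-length encoded. A *counting circuit* for a word takes a number $t$ and returns how often each letter occurs among the first $t$ letters. We show that succinct systems and counting circuits can be translated into each other in polynomial time (Theorem 3.4).

So switching systems are universal among all descriptions of words that allow efficient counting. For instance, a system of size $\mathrm{poly}(n)$ prints the characteristic word of the squares below $2^n$, and every grammar-compressed word is the trace of a system of comparable size.

Our other results classify every regular specification $L$, and are summarised in Table 1. They use a single test. Take a word $x$ whose repetition $L$ cannot notice, rearrange its letters to get $y$, and replace $x$ by $xyx$ in a trace. We call $L$ *blind* if this never changes the verdict, and *tolerant* if it never turns a good trace into a bad one.

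| | Markovian | Switching (explicit or succinct) |
|---|---|---|
| 0 players | in P for every $L$ [CY95] | in P if $L$ is blind, and otherwise hard for NP, coNP or Mod$_p$P (Thm. 4.6) |
| | | PSPACE-complete if the syntactic monoid contains a non-solvable group (Thm. 4.6) |
| 1 player | in P for every $L$ [CY95] | NP-complete if $L$ is tolerant and non-trivial; not in NP if $L$ is not tolerant, unless PH collapses (Thm. 5.4) |
| | | PSPACE-complete for $L=(ab)^*$ (Thm. 5.5) |

*Table 1. Model checking a fixed regular specification $L$.*

The upper bounds hold for succinct systems. The lower bounds hold even when every switching order has length at most two.

**Related work.** ARRIVAL was placed in UP ∩ coUP by Gärtner et al. [GHH+18], and reduced to an $\ell_1$-contraction by Haslebacher [Has25]. The algorithm of Fan and Kim builds on that reduction, and also recovers the state of an explicit system at any given time. Our translation from systems to circuits is an adaptation of their algorithm. The translation from circuits to systems is the new direction.

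The closest precedent for that direction is due to Holroyd, Levine and Winkler [HLW19]. They build every finite abelian processor from a few kinds of gates, starting from its full table of values. We start from a circuit, which can be exponentially smaller. One step of our construction hides Boolean values in the low-order part of a monotone quantity, an idea familiar from monotone circuits for slice functions [Ros97].

Regular languages have been classified algebraically in other settings. For words given by a circuit that computes the $i$th letter, this is the theory of leaf languages [HLS+93, Bor95, Loh11]. We borrow its counting and commutator arguments. The boundary there is different, since even the occurrence of a letter is NP-hard to detect. Our boundary is closer to the one found for communication complexity by Tesson and Thérien [TT05], and to its non-deterministic version studied by Ada [Ada10]. Our zero-player algorithm is in the spirit of the protocols of [TT05], and our use of factorisation forests follows Pin and Weil [PW97].

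**Outline of the paper.** Section 2 gives the definitions. Section 3 characterises the traces. Sections 4 and 5 classify the zero-player and one-player problems, and Section 6 lists open questions.

## 2. Preliminaries

A *switching system* consists of a finite directed graph $(V,E)$, a start vertex $s$, and a label in $\Sigma\cup\{\varepsilon\}$ for each vertex. Here $\Sigma$ is a finite alphabet and $\varepsilon$ is the empty word. A vertex without outgoing edges is a *dead end*. Every other vertex is either a *player vertex* or a *switching vertex*. Each switching vertex $v$ has a non-empty sequence $\mathrm{Ord}(v)$ of successors, its *switching order*.

A *state* consists of the position of the token and a pointer into each switching order. Initially the token is at $s$ and all pointers are at their first entries. In one step, the current vertex emits its label and the token moves. At a player vertex it may take any outgoing edge. At a switching vertex it follows the pointer, which then advances cyclically.

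A *play* is a sequence of steps from the initial state that is infinite or stops at a dead end. Its *trace* is the word that it emits. A *zero-player* system has no player vertices, and hence has a single play. In our constructions a vertex has label $\varepsilon$ unless we say otherwise.

We write $S$ for the number of states.

**The representation of the switching order.** As in [FGMS21], an *explicit* system lists each order in full. A *succinct* system lists pairs $(u,k)$, with $k$ in binary, that stand for $k$ consecutive copies of $u$. In both cases $\log S$ is polynomial in the size of the input.

A system is *binary* if all orders have length at most two. Any explicit system can be made binary without changing its traces (compare [Man21]). Indeed, a complete binary tree of two-way switches visits its leaves in a fixed cyclic order. We attach the entries of $\mathrm{Ord}(v)$ to the first leaves in that order, and send the remaining leaves back to the root.

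**Words.** The *Parikh vector* of a finite word records how often each letter occurs in it. Two words with the same Parikh vector are *rearrangements* of each other. The *alphabet* of a word is the set of letters that occur in it. A *counting circuit* for $w$ consists of $|w|$ in binary, and a Boolean circuit that maps each $t\le|w|$ to the Parikh vector of the first $t$ letters of $w$.

**Specifications.** A *regular specification* is a set $L\subseteq\Sigma^*\cup\Sigma^\omega$ whose finite words form a regular language and whose infinite words form an $\omega$-regular language. It is *trivial* if it contains no word or every word. For fixed $L$ we consider two problems.

- $\mathrm{MC}_0(L)$: given a zero-player system, is its trace in $L$?
- $\mathrm{MC}_1(L)$: given a system, does some play have its trace in $L$?

Hardness always refers to polynomial-time many-one reductions.

We use the syntactic congruence of Arnold [Arn85], with the convention $\varepsilon^\omega=\varepsilon$. A *context* is a map of the form
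$$\gamma(x)=u\,x\,v\,z^\omega\qquad\text{or}\qquad\gamma(x)=u\,(xv)^\omega ,$$
where $u,v,z$ are finite words. We write $x\preceq y$ if $\gamma(x)\in L$ implies $\gamma(y)\in L$ for every context $\gamma$. We write $x\approx y$ if $x\preceq y\preceq x$.

Both relations are compatible with concatenation. The classes $[x]$ of $\approx$ form a finite monoid $M_L$, and whether $uv^\omega\in L$ depends only on $[u]$ and $[v]$. A word $x$ is *idempotent* if $xx\approx x$. Every word has an idempotent power.

**Definition 2.1.** A specification $L$ is *tolerant* if $x\preceq xyx$ whenever $x$ is idempotent and $y$ is a rearrangement of $x$. It is *blind* if $x\approx xyx$ for all such $x$ and $y$.

Both conditions are decidable. The Parikh vectors of the words in a class form an effectively semilinear set, so one can list the pairs $([x],[y])$ that have to be tested.

Blind specifications include reachability, parity and Muller conditions on letters, congruences on letter counts, and the occurrence of a given subsequence. Over $\{a,b\}$, the specification "the factor $aa$ occurs" is tolerant but not blind, and $(ab)^*$ is not tolerant. In both cases the witness is $x=ab$ and $y=ba$.

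## 3. The traces of zero-player systems

### 3.1. From systems to circuits

Fan and Kim [FK26] proved the next lemma for explicit systems. The proof below is their argument, except that we bisect intervals where they restore whole periods. One could also use the general algorithm for $\ell_1$-contractions in [L1C26].

**Lemma 3.1.** *Given a succinct zero-player system and a number $T$ in binary, one can compute in polynomial time how often each vertex is left during the first $T$ steps.*

*Proof.* Give each vertex $v$ a cap $c_v\in\mathbb N$, with $c_v=0$ at dead ends. The *capped play* stops as soon as the token is at a vertex $v$ that has already been left $c_v$ times.

It suffices to compute the lengths of capped plays. First set all caps other than those of dead ends to $T$. If the capped play has fewer than $T$ steps, then it is the whole play, and we replace $T$ by its length. Now lower the cap of a single vertex $v$ to $k$. The capped play has at least $T$ steps exactly when $v$ is left at most $k$ times during the first $T$ steps. So binary search on $k$ finds the required number.

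*Discounting.* Let $C=\sum_v c_v$. For an integer $z\ge0$, let $r_v(z)\in\mathbb R^V$ count the successors chosen in the first $\min(z,c_v)$ departures from $v$. This vector is computable in polynomial time. Extend $r_v$ to real $z$ by linear interpolation, and put $H(x)=\sum_v r_v(x_v)$. Each $r_v$ is non-decreasing and has coordinate sum $\min(z,c_v)$. Hence $H$ is monotone and does not increase $\ell_1$-distances.

Let $\ell\le C$ be the length of the capped play, and let $a^k$ count the visits to each vertex in its first $k$ steps, including the initial visit. Writing $e_s$ for the unit vector at $s$, we have $a^0=e_s$ and $a^{k+1}=e_s+H(a^k)$. The final vector $a=a^\ell$ satisfies $a=e_s+H(a)$.

Put $q=1-1/(C^2+1)$, and let $x$ be the unique solution of
$$x=e_s+qH(x).\tag{1}$$
The iterates $x^0=e_s$, $x^{k+1}=e_s+qH(x^k)$ increase to $x$ and stay below $a$. They also satisfy
$$\|a^{k+1}-x^{k+1}\|_1\le\|a^k-x^k\|_1+(1-q)C .$$
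Thus $\|a-x\|_1\le(1-q)C^2<1$, and so $a=\lceil x\rceil$. Since $\ell=\|a\|_1-1$, it remains to find $x$.

*Refinement.* For each $v$ we keep a set of integer breakpoints, initially $\{0,c_v\}$. Let $\tilde r_v$ agree with $r_v$ at the breakpoints and beyond $c_v$, and be linear between consecutive breakpoints. Let $\tilde H$ be the corresponding sum.

We solve $y=\alpha e_s+q\tilde H(y)$ by raising $\alpha$ from $0$ to $1$, starting at $y=0$. On the pieces to the right of the current point, $\tilde H$ has a non-negative slope matrix $A$ with column sums at most one. So $y$ moves in the direction $(I-qA)^{-1}e_s\ge0$ until some coordinate reaches a breakpoint. Each breakpoint is passed at most once, and each such event is found from a linear system with coefficients of polynomial size. Let $y$ be the solution for $\alpha=1$.

Suppose that $r_v(x_v)$ and $\tilde r_v(y_v)$ are coordinatewise comparable for every $v$. Their distance is then the difference of their coordinate sums, which is at most $|x_v-y_v|$. This gives $\|x-y\|_1\le q\|x-y\|_1$, so $x=y$.

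The two vectors are comparable if a breakpoint lies weakly between $x_v$ and $y_v$. They are also comparable if $\tilde r_v(y_v)=r_v(y_v)$. So if $y$ fails (1), then for some $v$ both $x_v$ and $y_v$ lie strictly between two consecutive breakpoints at distance at least two.

In that case we bisect, at an integer, the interval containing $y_v$ at every vertex $v$ where this is possible. This halves, up to rounding, the interval containing $x_v$ for at least one $v$. Hence we find $x$ within $O(|V|\log(C+2))$ rounds. ∎

The departure counts determine the state after $T$ steps and the Parikh vector of the word emitted so far. If $S$ consecutive steps emit nothing, then nothing is emitted again. So the $t$th letter, if it exists, appears within $tS$ steps, and binary search gives the Parikh vector of any prefix of the trace.

### 3.2. From circuits to systems

**Overview.** The number of times that an edge has been used can only grow, so a switching system cannot subtract one count from another. It can add counts by merging edges, and it can halve a count with a switch. We show that these operations compute every non-decreasing function that has a small circuit. We then implement them with succinct orders.

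A *halving program* is a sequence of values $g_0,g_1,\dots,g_m$. The value $g_0$ is the input $t$, and each later value is $g_i+g_j$, $\lfloor g_i/2\rfloor$ or $\lceil g_i/2\rceil$ for earlier $i,j$.

Fix $K=2^n$ and consider inputs $1\le t<K$. A program can then obtain the constant $1$ by halving $t$ upwards $n$ times. It can also multiply by powers of two, and divide by them rounding down.

**Lemma 3.2.** *Let $h:\{0,\dots,K-1\}\to\{0,\dots,K\}$ be given by a Boolean circuit. A halving program that computes a value $X<K$ can be extended, in time polynomial in $n$ and the size of the circuit, to compute $KX+h(X)$.*

*Proof.* We represent a Boolean value $b$ by the number $X+b$. Put $q_j=\lfloor X/2^j\rfloor$ and $r_j=\lceil q_j/2\rceil$. Then $X=r_0+\dots+r_j+q_{j+1}$, and bit $j$ of $X$ is $z_j=r_j-q_{j+1}$. So the program can represent every input bit and its negation:
$$X+z_j=r_0+\dots+r_{j-1}+2r_j,\qquad X+(1-z_j)=1+r_0+\dots+r_{j-1}+2q_{j+1}.$$
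Halving $(X+b)+(X+b')$ downwards gives $X+(b\wedge b')$, and halving it upwards gives $X+(b\vee b')$. After pushing negations to the inputs, we can therefore represent the output of any circuit.

Write $h(X)=b_*+\sum_{k<n}2^kb_k$ with Boolean values $b_*,b_0,\dots,b_{n-1}$, where $b_*=1$ only if $h(X)=K$. Then
$$KX+h(X)=(X+b_*)+\sum_{k<n}2^k(X+b_k).\qquad∎$$

The term $KX$ cannot simply be subtracted. The next lemma avoids the need to do so. It inserts the bits of the answer *above* the input, one at a time, and discards the input at the end.

**Lemma 3.3.** *Let $f:\{0,\dots,K-1\}\to\{0,\dots,K-1\}$ be non-decreasing and given by a Boolean circuit. One can construct in polynomial time a halving program that computes $f(t)$ for all $1\le t<K$.*

*Proof.* Let $p_i=\lfloor f(t)/2^{n-i}\rfloor$ be the number formed by the leading $i$ bits of $f(t)$. We compute $p_i$ and $Y_i=Kp_i+t$ for $i=0,\dots,n$. At the start, $Y_0=t$ and $p_0=\lfloor t/K\rfloor=0$.

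We have $p_{i+1}=2p_i+c$, where $c=1$ if $f(t)\ge(2p_i+1)2^{n-i-1}$ and $c=0$ otherwise. Define
$$h_i(p)=\bigl|\{\,0\le t'<K : f(t')\ge(2p+1)2^{n-i-1}\}\bigr| .$$
Since $f$ is non-decreasing, binary search gives a small circuit for $h_i$. For the same reason, $c=1$ exactly when $t+h_i(p_i)\ge K$.

Lemma 3.2 provides $Z=Kp_i+h_i(p_i)$. As $t+h_i(p_i)<2K$, we get
$$p_{i+1}=\left\lfloor\frac{Y_i+Z}{K}\right\rfloor .$$
Moreover $\lceil p_{i+1}/2\rceil=p_i+c$, and so
$$Y_{i+1}=Y_i+K\left\lceil\frac{p_{i+1}}{2}\right\rceil .$$
The output is $p_n=f(t)$. ∎

A program may use a value many times, whereas a token cannot be copied. We deal with this by representing one unit of each value by many visits.

**Theorem 3.4.** *Given a succinct zero-player system with a finite trace $w$, one can construct a counting circuit for $w$ in polynomial time. Conversely, given a counting circuit for $w$, one can construct in polynomial time a succinct zero-player system whose play is finite and has trace $w$.*

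*Proof.* A finite trace is emitted within the first $S$ steps. So the first claim follows from Section 3.1, by turning the algorithm into a circuit.

For the converse, append a new letter $\#$ to $w$, and choose $K=2^n>|w|+1$. For each letter $a$, including $\#$, let $f_a(t)$ count its occurrences among the first $\min(t,|w|+1)$ letters of $w\#$. These functions are non-decreasing. By Lemma 3.3, a single halving program $g_0,\dots,g_m$ computes all of them.

The system has a vertex $v_k$ for each value $g_k$, and starts at $v_0$. For each letter $a$ it also has a vertex $o_a$ that emits $a$ and moves to $v_0$. For $k=m,m-1,\dots,0$ we define a sequence $R_k$ of vertices, and write $W_k$ for its length. It consists of

- $W_j$ copies of $v_j$, for each use of $g_k$ as an operand of a later value $g_j$;
- one copy of $o_a$, for each $a$ such that $g_k$ is the value designated to compute $f_a$;
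- one copy of $v_0$.

Let $B_k$ consist of $W_k$ copies of $v_0$. We set
$$\mathrm{Ord}(v_k)=\begin{cases}R_k&\text{if $g_k$ is the input or a sum,}\\ B_kR_k&\text{if $g_k$ halves downwards,}\\ R_kB_k&\text{if $g_k$ halves upwards.}\end{cases}$$
Since $W_k\le|\Sigma|+2+2\sum_{j>k}W_j$, all lengths have polynomially many bits. So the system has polynomial size in the succinct model.

Every cycle passes through $v_0$, so the play splits into trips from $v_0$ to $v_0$. Consider the moment after $W_0t$ trips, where $1\le t<K$. We claim that $v_k$ has gone through $R_k$ exactly $g_k$ times, and has not begun a further copy.

This is clear for $k=0$. For $k>0$, induction shows that $v_k$ has been visited $W_k$ times the sum of its operands. If $g_k$ is a sum, this gives $g_k$ copies of $R_k$. If $g_k$ halves $g_i$, then $v_k$ has gone through $g_i$ blocks of length $W_k$, which alternate between $B_k$ and $R_k$. The number of blocks $R_k$ is $\lfloor g_i/2\rfloor$ or $\lceil g_i/2\rceil$, as required.

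So $o_a$ has been visited $f_a(t)$ times after $W_0t$ trips. For $t\le|w|+1$, the $t$th group of $W_0$ trips therefore emits exactly the $t$th letter of $w\#$. Turning $o_\#$ into a dead end leaves the trace $w$. ∎

In particular, for every set $L$ of finite words, regular or not, checking the finite trace of a succinct zero-player system against $L$ is polynomial-time equivalent to checking a word given by a counting circuit.

## 4. Zero-player model checking

### 4.1. Containment in P

**Overview.** A blind specification cannot see the order of the letters between two idempotent words that contain all of those letters. So it is enough to examine both ends of a long factor, and to count the letters in between.

**Lemma 4.1.** *Let $L$ be blind. Let $x$ and $x'$ be idempotent words with the same non-empty alphabet $B$, and let $z,z'\in B^*$ be rearrangements of each other.*

1. *We have $(xzx)^k\approx x$ for some $k\ge1$.*
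2. *We have $xzx'\approx xz'x'$.*
3. *Let $w\in B^\omega$ be ultimately periodic and contain every letter of $B$ infinitely often. For every finite word $u$, we have $uxw\in L$ if and only if $ux^\omega\in L$.*

*Proof.* Choose a word $\bar z$ such that $zxx\bar z$ is a rearrangement of some power $x^j$. This power is idempotent and equivalent to $x$, so blindness gives
$$(xzx)(x\bar zx)\approx x .$$
Thus $[xzx]$ has a right inverse in the finite monoid $[x]M_L[x]$, whose identity is $[x]$. It is therefore invertible and has finite order, which proves (1). The same $\bar z$ works for $z'$, and so $xzx\approx xz'x$.

For (2), apply (1) to $x'$ to get $(x'xx')^k\approx x'$. In particular $x'\approx x'xv$ for some word $v$. The previous paragraph, applied to $zx'$ and $z'x'$, now gives
$$xzx'\approx x(zx')x\,v\approx x(z'x')x\,v\approx xz'x' .$$

For (3), write $w=yv^\omega$, where $v$ is idempotent and has alphabet $B$. Put $g=xyvx$. Write $\sim$ between two words if both or neither belong to $L$. Each $\sim$ below replaces a period using (1):
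$$uxyv^\omega\sim uxy(vxxv)^\omega=ug(xvvx)^\omega\sim ugx^\omega\sim ug^\omega\sim ux^\omega.\qquad∎$$

**Lemma 4.2.** *If $L$ is blind, then $\mathrm{MC}_0(L)$ is in P for succinct systems.*

*Proof.* Let $\mu=|M_L|$. We use the following observation. Suppose that a word $u$ ends with $\mu$ consecutive blocks, each with alphabet $B$. Two of the $\mu+1$ prefixes ending at their boundaries are equivalent. Let $x$ be an idempotent power of the factor between these two boundaries. Then
$$u=u_1u_2,\qquad u_1\approx u_1x,\qquad u_2\in B^*,\tag{2}$$
and $x$ has alphabet $B$. The mirror image of this statement also holds.

We first compute the class of a finite factor of the trace, given by its endpoints in binary. By Section 3.1 we can compute the Parikh vector of any factor. The empty factor is trivial, so let $B\neq\emptyset$ be the alphabet of the given one.

Up to $\mu$ times, we cut off the shortest prefix that contains all of $B$. Then, up to $\mu$ times, we cut off the shortest suffix that contains all of $B$. Binary search finds each cut. Each piece consists of one letter and a word with a smaller alphabet, so we compute its class recursively. If the remainder lacks a letter of $B$ before all cuts are made, we compute its class recursively too, and are done.

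Otherwise the factor is $uzv$, where $u$ and $v$ consist of $\mu$ pieces each. By (2) and its mirror image,
$$uzv\approx u_1x\,(u_2zv_2)\,x'v_1$$
for idempotent words $x,x'$ with alphabet $B$. By Lemma 4.1(2), sorting the letters of $z$ does not change this class. The class of the sorted word is found by repeated squaring. The recursion has depth at most $|\Sigma|$ and at most $2\mu+1$ branches at each call, so it runs in polynomial time.

Now consider the whole trace. After $S$ steps the play has ended or is on a cycle of at most $S$ states. Let $B$ be the set of letters emitted in the next $S$ steps. If $B$ is empty, then the trace is finite and we compute its class.

Otherwise, let $u$ be the word emitted in the first $(\mu+1)S$ steps, and let $\beta$ list the letters of $B$. The word $u$ satisfies (2). By Lemma 4.1(3), the trace and the word $u\beta^\omega$ each belong to $L$ exactly when $u_1x^\omega$ does. So $[u]$ and $B$ determine the answer. ∎

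### 4.2. Hardness for NP, coNP or Mod$_p$P

**Overview.** Theorem 3.4 uses succinct orders, so binary systems need a separate construction. It runs through all assignments of a formula, one per round. Every subformula reports exactly once in each round, early if it is true and late if it is false. The letter counts of a round are therefore fixed, and only their order reveals the value of the formula.

**Lemma 4.3.** *Let $\varphi_1,\dots,\varphi_r$ be Boolean formulas in the bits $z_0,\dots,z_{n-1}$ of a number $z$, and let $y_i$ be a rearrangement of $x_i$ for each $i$. One can construct in polynomial time a binary gadget, with one entrance and one exit, that emits*
$$W=\prod_{z=0}^{2^n-1}\ \prod_{i=1}^{r}\begin{cases}y_i&\text{if }\varphi_i(z)\text{ is true,}\\x_i&\text{otherwise}\end{cases}$$
*each time that the token passes through it. Consequently, for any context $\gamma$, one can construct a binary zero-player system with trace $\gamma(W)$.*

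*Proof.* The entrance is a control vertex $c$. A *round* is one pass through its switching order. Rounds are numbered from $0$.

*Literals.* The gadget for the literal $\neg z_j$ has two outputs, $c$ and "up". It is entered at $d_0$, and has the orders
$$\mathrm{Ord}(d_i)=\langle p,d_{i+1}\rangle\ \ (0\le i\le j),\qquad \mathrm{Ord}(p)=\langle\text{up},c\rangle,\qquad \mathrm{Ord}(d_{j+1})=\langle c,\text{up}\rangle .$$
Every $2^{j+1}$th visit reaches $d_{j+1}$, and all other visits reach $p$. The outputs therefore repeat the sequence $(\text{up},c)^{2^j}(c,\text{up})^{2^j}$.

We will visit the gadget twice per round. In round $z$, exactly one of these visits goes up, and it is the first one if and only if $\neg z_j$ is true. For the literal $z_j$ we exchange the two outputs.

*Formulas.* Let $\psi$ be a formula in negation normal form with gates of fan-in two, and let $a$ be a letter. The gadget for $(\psi,a)$ has a literal gadget at each leaf. As in [FGMS21, Man21], a gate is a single switch. An OR-gate has order $\langle\text{up},c\rangle$, and an AND-gate has order $\langle c,\text{up}\rangle$. Here "up" leads to the parent. From the root, it leads to a vertex that emits $a$ and returns to $c$.

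In a *sweep* of this gadget, $c$ sends the token once to each leaf. There are two sweeps per round. By induction, each subformula sends the token up once per round, and does so in the first sweep if and only if it is true. Indeed, an OR-gate passes on the earlier of its two arrivals, and an AND-gate the later. So $a$ is emitted in the first sweep if $\psi(z)$ is true, and in the second sweep otherwise.

*The control order.* A round treats $i=1,\dots,r$ in turn. For each $i$ it has time slots $1,\dots,|x_i|$. Fix a permutation $\sigma$ such that the letter $a$ at position $k$ of $x_i$ is also at position $\sigma(k)$ of $y_i$.

Each position $k$ gets its own formula gadget, which is swept in slots $k$ and $\sigma(k)$. It is the gadget for $(\varphi_i,a)$ if $\sigma(k)\le k$, and for $(\neg\varphi_i,a)$ otherwise. In either case, the letter appears in slot $\sigma(k)$ if $\varphi_i(z)$ is true, and in slot $k$ if it is false. So the slots emit $y_i$ or $x_i$, as required.

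The last entry of $\mathrm{Ord}(c)$ is a vertex $e_0$, where $\mathrm{Ord}(e_i)=\langle c,e_{i+1}\rangle$ for $i<n$ and $e_n$ is the exit. The token leaves after $2^n$ rounds, and all pointers are then back in their initial positions. Finally, we make $c$ binary as in Section 2.

The fixed words of a context are emitted by paths and cycles of vertices with a single successor. For a context $u(xv)^\omega$, the path for $v$ leads from the exit back to the entrance. ∎

Suppose that $x$ is idempotent, that $y$ is a rearrangement of $x$, and that $\gamma$ is a context. Put $f=xyx$ and define
$$\chi(k)=\begin{cases}1&\text{if }\gamma(xf^k)\in L,\\0&\text{otherwise.}\end{cases}$$
Let $\#\varphi$ be the number of satisfying assignments of $\varphi$. Apply Lemma 4.3 to $\varphi$ and the pair of words $(xxx,f)$. Since $xx\approx x$ and $xf\approx f\approx fx$, we have $W\approx xf^{\#\varphi}$. So we obtain a binary zero-player system such that
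$$\text{its trace is in }L\iff\chi(\#\varphi)=1.\tag{3}$$

**Lemma 4.4.** *If $L$ is not blind, then $\mathrm{MC}_0(L)$ for binary systems is hard for NP, for coNP, or for $\mathrm{Mod}_p\mathrm P$ with $p$ prime.*

*Proof.* We can choose $x$, $y$ and $\gamma$ so that $\chi(0)\ne\chi(1)$. The sequence $\chi$ is ultimately periodic because $M_L$ is finite. We use the standard fact that, for constants $k_0,c,d$, one can turn $\varphi$ into a formula with $k_0+c\,(\#\varphi)^d$ satisfying assignments.

Suppose that $\chi$ is eventually constant, and let $k_0$ be the last index at which it differs from its limit. Then $\chi(k_0+\#\varphi)=\chi(k_0)$ exactly when $\varphi$ is unsatisfiable. By (3), the problem is NP-hard or coNP-hard.

Otherwise, let $m>1$ be the least eventual period of $\chi$, and let $p$ be a prime dividing $m$. There is an index $k_0$ in the periodic part with $\chi(k_0)\ne\chi(k_0+m/p)$. By Fermat's little theorem,
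$$\chi\Bigl(k_0+\frac mp\,(\#\varphi)^{p-1}\Bigr)=\chi(k_0)\iff p\text{ divides }\#\varphi .$$
Since Mod$_p$P is closed under complement, the problem is Mod$_p$P-hard. ∎

### 4.3. PSPACE-hardness

We use Barrington's commutator construction [Bar89], applied to quantified formulas as in [HLS+93]. It fits our gadget because a commutator is a rearrangement of a product that equals the identity.

**Lemma 4.5.** *If $M_L$ contains a non-solvable group, then $\mathrm{MC}_0(L)$ is PSPACE-hard for binary systems.*

*Proof.* The derived series of the group ends in a non-trivial group $G$ that equals its commutator subgroup. Let $e$ be its identity. For some constant $k$, every $h\in G$ can be written as $\prod_{i\le k}\alpha_i\beta_i\alpha_i^{-1}\beta_i^{-1}$ with $\alpha_i,\beta_i\in G$. Replacing each factor by a word in its class gives a word $y_h$ of class $h$. Reordering the factors as $\prod_i\alpha_i\alpha_i^{-1}\beta_i\beta_i^{-1}$ gives a rearrangement $x_h$ of class $e$.

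Every quantified Boolean formula can be put in the form $\neg\forall z_1\neg\forall z_2\cdots\neg\forall z_n\,\varphi$. For such a sentence $\psi$ and $g\in G$, we define a sequence $s(\psi,g)$ of elements of $G$. Its product is $g$ if $\psi$ is true, and $e$ otherwise.

If $\psi$ has no quantifiers, the sequence has the single entry $g$ or $e$. Otherwise let $\psi=\neg\forall z\,\psi'(z)$, and write $g^{-1}=\prod_{i\le k}\alpha_i\beta_i\alpha_i^{-1}\beta_i^{-1}$. The sequence consists of $g$ followed, for each $i$, by
$$s(\psi'(0),\alpha_i)\quad s(\psi'(1),\beta_i)\quad s(\psi'(0),\alpha_i^{-1})\quad s(\psi'(1),\beta_i^{-1}).$$
If $\psi'(0)$ and $\psi'(1)$ are both true, the product is $gg^{-1}=e$. Otherwise each group of four has product $e$, and the whole product is $g$.

Fix $g\ne e$. The lengths of these sequences depend only on the number of quantifiers. So the $j$th entry of $s(\psi,g)$ can be found in polynomial time by descending the recursion, and we can build a circuit that computes it.

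For $h\in G$, let $\varphi_h$ be a formula whose variables are the bits of $j$, in the most significant positions, and one bit for each gate of the circuit. It states that all gate values are correct, and that entry $j$ exists and equals $h$. Each entry of the sequence thus corresponds to exactly one satisfying assignment of exactly one of these formulas.

Apply Lemma 4.3 to the formulas $\varphi_h$ and the pairs $(x_h,y_h)$. The class of $W$ is $g$ if $\psi$ is true, and $e$ otherwise. Some context separates these two classes, and PSPACE is closed under complement. ∎

Let MOD-PH denote the closure of P under existential, universal and modular counting quantifiers.

**Theorem 4.6.** *Let $L$ be a regular specification. The following hold for binary, explicit and succinct systems.*

1. *If $L$ is blind, then $\mathrm{MC}_0(L)$ is in P. Otherwise it is hard for NP, for coNP, or for $\mathrm{Mod}_p\mathrm P$ with $p$ prime.*
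2. *If $M_L$ contains a non-solvable group, then $\mathrm{MC}_0(L)$ is PSPACE-complete. Otherwise it is in MOD-PH, and it is in PH if all groups in $M_L$ are trivial.*

*Proof.* By Lemmas 4.2, 4.4 and 4.5, only the upper bounds in (2) remain. The trace is $uv^\omega$, where $u$ is emitted in the first $S$ steps and $v$ during one further cycle of states, with $v=\varepsilon$ if the play is finite. Simulation computes $[u]$ and $[v]$ in polynomial space.

Alternatively, we can guess the length of the cycle and check it with Lemma 3.1. The lengths and the individual letters of $u$ and $v$ are then computable in polynomial time. For exponentially long words given in this way, Hertrampf et al. [HLS+93] show the following. Membership in a fixed regular language is in MOD-PH if all groups in its syntactic monoid are solvable, and in PH if they are all trivial. We apply this to the classes of $\approx$. ∎

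## 5. One-player model checking

### 5.1. Containment in NP

**Overview.** A play may contain exponentially many choices, so we cannot write it down. Our certificate cuts it into a constant number of segments, and gives a flow for each. A flow fixes only the letter counts of its segment. Tolerance lets us place the cuts so that this is enough.

The controlled switching flows of [FGMS21] may contain cycles that no play uses, and these would falsify the letter counts. We exclude them with the usual last-exit condition, which [GHH+18, FGMS21] apply to zero-player systems.

**Lemma 5.1.** *Fix a state with the token at $v$, a vertex $v'$, and a function $F:E\to\mathbb N$. Let $d(u)$ be the total value of $F$ on the edges leaving $u$. Some sequence of steps leads from this state to $v'$ and uses each edge $e$ exactly $F(e)$ times if and only if the following conditions hold.*

1. *At each vertex $u$, outflow minus inflow equals $\mathbf 1_{u=v}-\mathbf 1_{u=v'}$.*
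2. *At each switching vertex $u$, the function $F$ counts the next $d(u)$ entries of the cyclic order.*
3. *One can choose a last edge for every $u\ne v'$ with $d(u)>0$ so that the chosen edges contain no cycle. At a switching vertex it must be the last of those $d(u)$ entries. At a player vertex it may be any outgoing edge with $F(e)>0$.*

*Proof.* Given the steps, conditions (1) and (2) are clear. For (3), choose the edge by which each vertex is left for the last time. The times of these last departures increase along the chosen edges, so there is no cycle.

Conversely, list the outgoing edges of each vertex with the multiplicities given by $F$. Follow the switching order at switching vertices, and put the chosen last edge at the end. Move the token from $v$ along these lists until it is at a vertex whose list is exhausted. By (1), this vertex is $v'$.

The unused edges now form a circulation, and none of them leaves $v'$. If a vertex has an unused outgoing edge, then its last edge is unused, and so the head of that edge also has an unused outgoing edge. Repeating this gives a cycle of last edges, contrary to (3). So every edge has been used. ∎

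Given the last edges, these conditions can be checked in polynomial time for succinct systems. The flow also determines the final state and the Parikh vector of the emitted word.

We next explain where to cut. We say that a word *certifies* a class of $M_L$ if this follows from the rules below.

- A word $w$ of length at most one certifies $[w]$.
- If $w_1$ certifies $m_1$ and $w_2$ certifies $m_2$, then $w_1w_2$ certifies $m_1m_2$.
- Let $e$ be an idempotent class. If $w_1$ and $w_3$ certify $e$, and $w_2$ is a rearrangement of some word of class $e$, then $w_1w_2w_3$ certifies $e$.

A derivation cuts a word into *pieces*: the words used in the first rule, and the middle words $w_2$ of the third rule. Its validity depends only on the Parikh vectors of the pieces.

**Lemma 5.2.** *Every finite word $w$ certifies $[w]$ by a derivation whose size is bounded in terms of $L$ alone. If $L$ is tolerant and $w$ certifies $[x]$, then $x\preceq w$.*

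*Proof.* By Simon's factorisation forest theorem [Sim90], every non-empty word has a factorisation tree whose height is bounded in terms of $|M_L|$. Its leaves are letters. Each inner node either has two children, or has at least three children that all lie in the same idempotent class.

At a node with two children we use the second rule. At any other node we use the third rule, with the first child as $w_1$, the last child as $w_3$, and everything between them as $w_2$. The derivation has bounded height and bounded branching.

The second claim follows by induction on the derivation. The first two rules are immediate. For the third, let $x$ be a word of class $e$ of which $w_2$ is a rearrangement. Tolerance and the inductive hypothesis give $x\preceq xw_2x\preceq w_1w_2w_3$. ∎

**Lemma 5.3.** *If $L$ is tolerant, then $\mathrm{MC}_1(L)$ is in NP for succinct systems.*

*Proof.* Suppose that some play has its trace in $L$. Taking the product of the state graph with an automaton for $L$ shows that there is such a play consisting of a prefix and a repeated cycle of states, each with $O(S)$ steps. The cycle is empty if the prefix stops at a dead end.

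We guess derivations of constant size for the words emitted by the prefix and the cycle. Let $[u]$ and $[v]$ be the classes that they certify. For each piece we guess a flow, an end vertex and last edges as in Lemma 5.1. These describe the segment of the play that emits the piece. All numbers have polynomially many bits. We then check the following.

- The segments can be played in succession from the initial state.
- The segments of the cycle make at least one step and return to the state in which they began, or the prefix stops at a dead end and the cycle is empty.
- The Parikh vectors of the segments make both derivations valid. For a middle piece this is membership in a fixed semilinear set, which is in NP.
- The word $uv^\omega$ is in $L$.

By the first part of Lemma 5.2, some guess succeeds if a good play exists. Conversely, a successful guess gives a play with trace $u'v'^\omega$, where $u'$ certifies $[u]$ and $v'$ certifies $[v]$. By the second part, $u\preceq u'$ and $v\preceq v'$. Hence $u'v'^\omega\in L$. ∎

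### 5.2. Hardness

**Theorem 5.4.** *Let $L$ be a non-trivial regular specification. The following hold for binary, explicit and succinct systems.*

1. *If $L$ is tolerant, then $\mathrm{MC}_1(L)$ is NP-complete.*
2. *If $L$ is not tolerant, then neither $\mathrm{MC}_1(L)$ nor $\mathrm{MC}_0(L)$ is in NP, unless the polynomial hierarchy collapses.*

*Proof.* In (1), containment is Lemma 5.3. Fearnley et al. [FGMS21, Section 3.2] show that reachability is NP-hard for explicit one-player systems in which every play ends at a target vertex or a fail vertex. Both $L$ and its complement contain a word of the form $uv^\omega$. We let the system emit one such word after reaching the target, and the other after reaching the fail vertex.

For (2), we can choose $x$, $y$ and $\gamma$ in Section 4.2 so that $\chi(0)=1$ and $\chi(1)=0$. Valiant and Vazirani [VV86] give a randomised polynomial-time map from a formula $\varphi$ to a list of formulas with two properties. If $\varphi$ is unsatisfiable, then so is every formula in the list. If $\varphi$ is satisfiable, then some formula in the list has exactly one satisfying assignment, except with exponentially small probability. We can fix the random bits as advice that works for all formulas of a given length.

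By (3), $\varphi$ is then unsatisfiable exactly when every system built from the list has its trace in $L$. If $\mathrm{MC}_0(L)$ were in NP, we would get coNP ⊆ NP/poly, which collapses the polynomial hierarchy [Yap83]. Finally, $\mathrm{MC}_0(L)$ is a special case of $\mathrm{MC}_1(L)$. ∎

For a specification that is not tolerant, a player can raise the complexity much further. The zero-player problem for $(ab)^*$ is in PH by Theorem 4.6. In contrast, we have the following.

**Theorem 5.5.** *The problem $\mathrm{MC}_1((ab)^*)$ is PSPACE-complete for binary, explicit and succinct systems.*

*Proof.* For containment, we search the product of the state graph with an automaton.

For hardness, consider a gadget that stores one bit and has two entrances, each with two exits of its own. The bit selects the exit, and every traversal flips the bit. Ani et al. [ADHL23] show that it is PSPACE-complete to decide whether a token reaches a goal in a zero-player network of these gadgets.

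We replace each gadget by a two-way switch. Both entrances lead to the switch, and the second emits $a$ on the way. Each successor of the switch is a player vertex with two options. The first option emits $ab$ and takes the corresponding exit of the first entrance. The second emits $b$ and takes the corresponding exit of the second entrance. The goal becomes a dead end, and a letter $b$ is emitted before any other dead end.

If the player always picks the option that matches the entrance, then each traversal emits $ab$. The first mismatch emits $b$ or $aab$, after which the trace cannot lie in $(ab)^*$. An infinite play has an infinite trace. So some trace lies in $(ab)^*$ exactly when the original token reaches the goal. ∎

## 6. Further work

Theorem 3.4 characterises the traces of succinct systems only. We do not have a corresponding description for explicit systems, although Theorems 4.6 and 5.4 draw the same boundaries in both models.

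Our classifications locate the boundaries of P and NP, but do not give a complete class for every specification beyond them. In particular, we do not know exactly which specifications make the one-player problem PSPACE-complete.

Finally, we have not treated a second player, or the random vertices introduced by Webster [Web22]. With random vertices, it is natural to ask whether blindness characterises the specifications whose probability can be approximated in randomised polynomial time.
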